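\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{Cohomology of $\Aut(F_{2(p-1)})$ from the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We give a short proof of Jensen's theorem on the
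Farrell cohomology $\hat H^*(\Aut(F_{2(p-1)});\Z_{(p)})$, including its
assertions about products and about detection on finite subgroups. The
original table is incorrect in two families of negative degrees, and we
prove the corrected one. The tools are an Euler characteristic count, which
describes the $p$-singular locus of auter space for all $p$ at once, and
the long exact sequence of a pair.
\end{abstract}

\section{Introduction}

Write $F_n$ for the free group of rank $n$. The group $\Out(F_n)$ acts
properly on the outer space of Culler and Vogtmann \cite{CV}, and
$\Aut(F_n)$ acts properly on its basepointed version, auter space
\cite{H,HV}. Farrell cohomology at a prime $p$ depends only on the
$p$-singular locus of such an action, the set of points fixed by an element
of order $p$.

Brady \cite{Br} used outer space to compute the cohomology of $\Out(F_3)$.
Glover and Mislin \cite{GM} and Chen \cite{Ch} treated several cases of
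$p$-rank one. The $p$-rank first reaches two when $n=2(p-1)$, and Jensen
\cite{J} studied $\Aut(F_n)$ in this case. He classified the elementary
abelian $p$-subgroups, found their normalizers with Krsti\'c's theory of
equivariant Nielsen transformations, and applied Brown's normalizer
spectral sequence. His argument also needs the contractibility of fixed
point sets and several vanishing results obtained from a degree theorem.
Glover and Henn \cite{GH} later treated $\Out(F_{2(p-1)})$. They worked
with the singular locus for $p=3$, by listing its cells, and used
normalizers for larger primes.

Here we work with the singular locus for every $p$, and the contractibility
of auter space is the only substantial result about $\Aut(F_n)$ that we
need. To state the theorem, put
\[
V=\Sigma_p\times\Sigma_p,\qquad W=V\rtimes\Z/2,
\]
where $\Z/2$ exchanges the factors. Let $D_1=\Sigma_p\times1$ and let $D_2$
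be the diagonal of $V$. Let $\varsigma_p$ be the fundamental group of the
graph of groups with two vertices, carrying $V$ and $W$, and two edges
between them, carrying $D_1$ and $D_2$ with their natural inclusions.

Let $R_i$ be the rose with $i$ petals, and let $\Theta$ consist of two
vertices joined by $p$ edges. The graph $R_i\vee\Theta\vee R_j$ has one
rose at each vertex of $\Theta$ and is based at the vertex of $R_i$. Two
copies of $\Theta$ sharing one vertex form a graph that is called $\Psi$
when based at the shared vertex and $\Omega$ when based at another vertex.

\begin{thm}\label{main}
Let $p$ be an odd prime and $n=2(p-1)$.

\smallskip\noindent
{\rm(i)} The group $\hat H^t(\Aut(F_n);\Z_{(p)})$ is isomorphic to
\[
\begin{cases}
\Z/p^2\oplus p(\Z/p) & t=0,\\
(p+[\frac{3k}{2}]-1)\,\Z/p & t=kn>0,\\
(p+[\frac{3k}{2}]+1)\,\Z/p & t=-kn<0,\\
\Z/p & t=1,\\
0 & t=kn+1>1,\\
([\frac{3(k-1)}{2}]+2)\,\Z/p & t=-kn+1<0,\\
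H^{n-1}(\tilde Q_{p-1};\Z/p)\oplus[\frac{3(k-1)}{2}]\,\Z/p & t=kn-1>0,\\
H^{n-1}(\tilde Q_{p-1};\Z/p) & t=-kn-1<0,\\
H^r(Q_p^\omega;\Z/p)\oplus\bigoplus_{i=0}^{p-1}
 H^r(\tilde Q_i\times Q_{p-1-i};\Z/p) & t=kn+r,\ 2\le r\le n-2.
\end{cases}
\]
For $i\ge1$, the spaces $Q_i$, $\tilde Q_i$ and $Q_p^\omega$ have
dimensions $2i-2$, $2i-1$ and $2p-4$. They are the quotients of
contractible complexes, constructed in Section~\ref{auter}, by proper
cocompact actions of $\Aut(F_i)$, $F_i\rtimes\Aut(F_i)$ and
$(F_{p-2}\times F_{p-2})\rtimes(\Z/2\times\Aut(F_{p-2}))$ respectively. The
spaces $Q_0$ and $\tilde Q_0$ are points.

\smallskip\noindent
{\rm(ii)} The decomposition in {\rm(i)} can be chosen so that the terms
coming from these spaces form an ideal and the remaining terms form a
subring $\cS$. As a ring,
\[
\cS\cong\hat H^*(\underbrace{\Sigma_p*\dots*\Sigma_p}_{p-1}
 *\,\varsigma_p;\Z_{(p)}).
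\]

\smallskip\noindent
{\rm(iii)} Consider restriction to the stabilizers of the $p+1$ graphs
$R_n$, $R_i\vee\Theta\vee R_{p-1-i}$ $(1\le i\le p-2)$, $\Omega$ and
$\Psi$, each with a marking. Its kernel on $\cS$ is $\Z/p$ in degree $1$,
is $2(\Z/p)$ in each degree $-kn+1<0$, and is zero in all other degrees.
\end{thm}

Square brackets denote the integer part, and $m(\Z/p)$ is a direct sum of
$m$ copies of $\Z/p$.

\medskip\noindent
{\bf The correction.} The rows $t=-kn$ and $t=-kn+1$ each contain two more
copies of $\Z/p$ than in \cite[Theorem 1.1]{J}. That statement is therefore
false as printed in these degrees. The two extra classes in degree $-kn+1$
must also be excluded from its detection clause. Everything else in it is
contained in Theorem~\ref{main}. Appendix~\ref{compare} explains the
discrepancy and compares the definitions.

\medskip
The proof runs as follows. A graph of rank $n$ with an automorphism of
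order $p$ is, with a few exceptions, a fixed graph with $p$ parallel edges
attached. Deleting these edges exhibits the spaces of the theorem as pieces
of the quotient of the singular locus. The pieces are glued along a circle
through $\Omega$ and $\Psi$, and this circle produces $\varsigma_p$. Away
from $\Omega$ and $\Psi$ all stabilizers have the cohomology of $\Sigma_p$.
The resulting periodicity kills the one connecting homomorphism that could
be nonzero, and it also controls the products.

Several ingredients are borrowed. The method of the singular locus follows
\cite{GM,GH}, where the idea of Lemma~\ref{periodic} also appears. The
count in Proposition~\ref{types} is the graph form of the Dyer--Scott
decomposition of an automorphism of prime order \cite{DS}. The passage to
pairs (simplex, subgroup) in Section~\ref{locus} is modelled on
\cite[X.7]{B}, and the edges collapsed there are the inessential edges of
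Krsti\'c and Vogtmann \cite{KV}. Obtaining periodicity from a Chern class
is a classical device of Venkov and Quillen. The graphs $\Omega,\Psi,\Phi$,
the labels $A,B_i,C$, the group $\varsigma_p$, and the description of
$\tilde Q_i$ by graphs with two distinguished points come from \cite{J}. No
result of \cite{J} is used in the proof.

Sections~\ref{spectral} and~\ref{auter} contain the cohomological and
geometric preliminaries. Section~\ref{graphs} lists the graphs with
$p$-symmetry, Section~\ref{locus} describes the singular locus, and
Section~\ref{gog} computes the cohomology of $\varsigma_p$.
Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Spectral sequences}\label{spectral}

Throughout, $p$ is an odd prime, $n=2(p-1)\ge4$, and coefficients are
$\Z_{(p)}$ unless shown. Congruences between degrees are modulo $n$.

Let $\pi$ be a group of finite virtual cohomological dimension. By a
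\emph{$\pi$-complex} we mean a simplicial complex on which $\pi$ acts with
finitely many orbits of simplices, each stabilizer $\pi_\sigma$ being
finite and fixing $\sigma$ pointwise. We use the basic properties of
equivariant Farrell cohomology \cite[X.3--X.4]{B}. For a pair of
$\pi$-complexes there is a long exact sequence and a spectral sequence
\begin{equation}\label{ss}
E_1^{r,s}=\prod_\sigma\hat H^s(\pi_\sigma)\ \Longrightarrow\
\hat H^{r+s}_\pi(U,U'),
\end{equation}
where $\sigma$ runs over the orbits of $r$-simplices of $U$ not in $U'$.
Both are compatible with multiplication by $\hat H^*(\pi)$. If $U$ is
contractible, then $\hat H^*_\pi(U)=\hat H^*(\pi)$. Simplices whose
stabilizers have order prime to $p$ contribute nothing to \eqref{ss}.

\begin{lemma}\label{comparison}
Let $\phi:\pi_1\to\pi_2$ be injective on finite subgroups, and let
$f:U_1\to U_2$ be a $\phi$-equivariant simplicial map from a
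$\pi_1$-complex to a $\pi_2$-complex. Suppose that $f$ induces a
dimension-preserving bijection on orbits of simplices and an isomorphism on
the Tate cohomology of each stabilizer. Then $f$ induces a ring isomorphism
$\hat H^*_{\pi_2}(U_2)\to\hat H^*_{\pi_1}(U_1)$.
\end{lemma}

\begin{proof}
Since $\phi$ need not be injective, we first construct the map. Let $J$ be
the augmentation ideal of $\Z\pi_2$. A module $\Z\pi_2\otimes M$ restricts
to an induced module on every finite subgroup of either group, so it is
acyclic for both theories by \eqref{ss}. Dimension shifting thus identifies
$\hat H^t_{\pi_j}(U_j)$, for large $d$, with the ordinary equivariant
cohomology $H^{t+d}_{\pi_j}(U_j;J^{\otimes d}\otimes\Z_{(p)})$. These
identifications respect products and spectral sequences, and ordinary
equivariant cohomology is functorial. The resulting map is an isomorphism
on the $E_1$-page.
\end{proof}

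If a finite group $K$ has a Sylow $p$-subgroup $P$ of order $p$, then
restriction identifies $\hat H^*(K)$ with $\hat H^*(P)^{N_K(P)}$. This is
Swan's theorem, a direct consequence of the stable element formula
\cite[III.10]{B}.

\begin{defn}
Such a group $K$ is \emph{standard} if $N_K(P)\to\Aut(P)$ is onto. In that
case
\[
\hat H^*(K)=\Lambda:=\F_p[x,x^{-1}],\qquad \deg x=n,
\]
where $x=c^{p-1}$ for any generator $c$ of $H^2(P)$.
\end{defn}

The group $\Sigma_p$ is standard. Since $x$ does not depend on $c$, every
injection between standard groups induces the identity of $\Lambda$.

\begin{lemma}\label{periodic}
Let $(U,U')$ be a pair of $\pi$-complexes with $\dim U\le n-1$, and suppose
that every simplex not in $U'$ has a standard stabilizer. Then
\[
\hat H^{kn+r}_\pi(U,U')\cong H^r(U/\pi,U'/\pi;\F_p)
\qquad(k\in\Z,\ 0\le r\le n-1).
\]
If $z\in\hat H^n(\pi)$ is nonzero on each of these stabilizers, then
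multiplication by $z$ is bijective on $\hat H^*_\pi(U,U')$.
\end{lemma}

\begin{proof}
The $E_1$-page of \eqref{ss} is the cochain complex
$C^*(U/\pi,U'/\pi;\F_p)\otimes\Lambda$. Its nonzero rows are $n$ apart and
lie in the columns $0\le r\le n-1$. So there are no differentials after
$d_1$, and each total degree contains at most one nonzero term. The class
$z$ restricts to a unit of $\Lambda$ on each stabilizer, so it acts
bijectively on $E_1$.
\end{proof}

\section{$\Aut(F_n)$ and auter space}\label{auter}

For $s\ge1$, a \emph{$(k,s)$-graph} is a finite connected graph of rank $k$
without separating edges, with distinguished vertices $b_1,\dots,b_s$, in
which every other vertex has valence at least three. The $b_j$ may
coincide, and $b_1$ is the basepoint. Isomorphisms preserve each $b_j$. A
\emph{marking} of such a graph $\Gamma$ is an isomorphism
$F_k\to\pi_1(\Gamma,b_1)$ together with a homotopy class of paths from
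$b_1$ to $b_j$ for each $j\ge2$. The group
\[
G_{k,s}=F_k^{\,s-1}\rtimes\Aut(F_k)
\]
permutes the markings of $\Gamma$ simply transitively.

Order the isomorphism classes of marked $(k,s)$-graphs by
$\Gamma\ge\Gamma/T$, where $T$ is a forest, and let $X_{k,s}$ be the
realization of this poset. It is a $G_{k,s}$-complex. An orbit of simplices
is an isomorphism class of graphs with a chain of forests, and the
stabilizer is the automorphism group of the graph with its chain
(cf.\ \cite{SV}). The complex $X_{0,s}$ is a point, and $X_{k,1}$ is the
spine of auter space.

\begin{fact}[\cite{H,HV}]\label{contractible}
The complex $X_{k,1}$ is contractible, and $\Aut(F_k)$ has finite virtual
cohomological dimension.
\end{fact}

We also use two lemmas of Quillen \cite[\S1]{Q}.
\begin{itemize}
\item[(Q1)] An order-preserving self-map $\rho$ of a poset with
$\rho(y)\le y$ for all $y$ is homotopic to the identity, equivariantly if
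$\rho$ is equivariant.
\item[(Q2)] A poset map $f$ is a homotopy equivalence if
$f^{-1}\{y':y'\ge y\}$ is contractible for every $y$.
\end{itemize}
By (Q1), it makes no difference to Fact~\ref{contractible} whether
separating edges are allowed. The next lemma is well known
(cf.\ \cite{H,BF}).

\begin{lemma}\label{Xks}
For $k\ge1$, the complex $X_{k,s}$ is contractible and has dimension
$2k-3+s$.
\end{lemma}

\begin{proof}
Forgetting $b_{s+1}$ gives a poset map $f:X_{k,s+1}\to X_{k,s}$. An element
of $f^{-1}(y)$ is specified by the vertex or edge of the universal cover of
$y$ in which the path to $b_{s+1}$ ends. So $f^{-1}(y)$ is the barycentric
subdivision of a tree. Pushing this cell forward along the collapse
$y'\to y$ retracts $f^{-1}\{y'\ge y\}$ onto $f^{-1}(y)$ as in (Q1). By (Q2)
and induction on $s$, the complex $X_{k,s}$ is contractible.

Every vertex has valence at least two, and the numbers
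$(\text{valence}-2)$ sum to $2k-2$. So a $(k,s)$-graph has at most $2k-2+s$
vertices. Equality holds when the $b_j$ are distinct and bivalent and the
other vertices are trivalent. A maximal forest then has $2k-3+s$ edges.
\end{proof}

Exchanging $b_2$ and $b_3$, along with their paths, extends the action on
$X_{k,3}$ to the group
$G_{k,3}\rtimes\Z/2=(F_k\times F_k)\rtimes(\Z/2\times\Aut(F_k))$. The
spaces of Theorem~\ref{main} are
\[
Q_k=X_{k,1}/G_{k,1},\qquad \tilde Q_k=X_{k,2}/G_{k,2},\qquad
Q_p^\omega=X_{p-2,3}/(G_{p-2,3}\rtimes\Z/2).
\]

\begin{lemma}\label{H1}
The spaces $Q_p^\omega$ and $\tilde Q_i\times Q_j$ are connected, and their
first cohomology with $\F_p$ coefficients is zero.
\end{lemma}

\begin{proof}
Each has the form $U/\pi$ with $U$ contractible. The ordinary analogue of
\eqref{ss} embeds $H^1(U/\pi;\F_p)$ in $\operatorname{Hom}(\pi,\F_p)$. This
group is zero because $\pi$ is generated by elements conjugate to their
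inverses. Indeed, $\Aut(F_k)$ is generated by involutions and the Nielsen
map $a_1\mapsto a_1a_2$, which is inverted by $a_2\mapsto a_2^{-1}$. Each
basis element of a factor $F_k$ is inverted by an element of $\Aut(F_k)$.
\end{proof}

From now on, $G=\Aut(F_n)$ and $X=X_{n,1}$.

\section{Graphs with $p$-symmetry}\label{graphs}

Let a group $P$ of order $p$ act on a graph. A \emph{band} is an orbit of
$p$ edges whose endpoints are fixed. It is a copy of $\Theta$ or of $R_p$.
A \emph{wheel} is the $1$-skeleton of the cone on a $p$-gon, rotated by
$P$. Let $\Phi$ be the union of $p$ tripods glued along their three leaves
and based at one of these leaves. Then
\[
\Aut(\Omega)=V,\qquad \Aut(\Psi)=W,\qquad \Aut(\Phi)=\Sigma_p\times\Z/2.
\]

\begin{prop}\label{types}
Let $\Gamma$ be an $(n,1)$-graph, let $P\le\Aut(\Gamma)$ have order $p$,
and let $\Gamma^P$ be the fixed subgraph. Then $P$ has exactly one of the
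following types.
\begin{itemize}
\item[$A$:] $\Gamma^P$ is connected of rank $p-2$. The rest of $\Gamma$ is
a band, or a wheel attached at its hub.
\item[$B_i$:] $\Gamma^P$ has two components, of ranks $i$ and $p-1-i$,
where $0\le i\le p-1$ and the first contains the basepoint. The rest of
$\Gamma$ is a band joining them.
\item[$C$:] $\Gamma$ is $\Omega$, $\Psi$ or $\Phi$, and $P$ moves every
edge.
\end{itemize}
\end{prop}

\begin{proof}
Since $p$ is odd, $P$ inverts no edge. So $\Gamma^P$ is a subgraph, it
contains the basepoint, and $P$ acts freely outside it. Suppose it has
$c\ge1$ components, of total rank $f$. Shrink each component to a point and
divide by $P$. This gives a connected graph $\bar\Gamma$, of rank $h$ say,
with at least one edge. It has $c$ special vertices, and its other vertices
have valence at least three. Comparing Euler characteristics gives
$1-(n-f)=c+p(1-h-c)$, that is,
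\[
2(p-1)=f+(c-1)(p-1)+hp.
\]
Hence either $h=0$ and $c\le3$, or $h=c=1$.

Suppose $h=0$. Then $\bar\Gamma$ is a tree whose leaves are all special, so
$c\ge2$. If $c=2$, it is a single edge and $f=p-1$, which is type $B_i$. If
$c=3$, it is a path on three special vertices or a tripod with special
leaves, and $f=0$. In this case $\Gamma/P$ is a tree, so a fixed edge would
separate $\Gamma$. Thus there are no fixed edges, and $\Gamma$ consists of
$p$ copies of $\bar\Gamma$ glued along the special vertices. This is type
$C$.

Suppose $h=c=1$, so that $f=p-2$. The numbers $(\text{valence}-2)$ sum to
zero over $\bar\Gamma$. So $\bar\Gamma$ is a loop at the special vertex, or
a loop joined to the special vertex by an edge. The first lifts to a band.
In the second, the loop cannot lift to $p$ loops, as $\Gamma$ has no
separating edge. So it lifts to a $p$-gon, and we get a wheel.
\end{proof}

A $P$-invariant forest contains no edge of a band or of the rim of a wheel.
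It follows from the list that collapsing such a forest preserves the type.
So each subgroup of order $p$ in a simplex stabilizer $G_\sigma$ has a
well-defined type, which is unchanged on passing to faces.

\begin{lemma}\label{ranktwo}
Let $\sigma$ be a simplex of $X$.
\begin{itemize}
\item[\rm(a)] If $p^2$ divides $|G_\sigma|$, then $\sigma$ is a vertex with
graph $\Omega$ or $\Psi$.
\item[\rm(b)] Subgroups of order $p$ in $G_\sigma$ that have the same type
are conjugate in $G_\sigma$. More than one type occurs only at $\Omega$,
where the types are $B_0,B_{p-1},C$, and at $\Psi$, where they are
$B_{p-1},C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $E\le\Aut(\Gamma)$ have order $p^2$. If $E$ has a subgroup of type
$C$, then $\Gamma$ is $\Omega$ or $\Psi$, because $p^2\nmid|\Aut(\Phi)|$.
Otherwise choose $P<E$ of order $p$. Being abelian, $E$ permutes the $p$
edges of the band of $P$, or the $p$ spokes of its wheel. As $p^2\nmid p!$,
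some $P'<E$ of order $p$ fixes these edges, and hence the whole band or
wheel.

The bands or wheels of $P$ and $P'$ therefore share no edge. Each has rank
at least $p-1$, with equality only for $\Theta$. So both are copies of
$\Theta$, and together they carry $H_1(\Gamma)$. Every edge of $\Gamma$
lies on a cycle, so they cover $\Gamma$, and by counting ranks they share
exactly one vertex. Thus $\Gamma$ is $\Omega$ or $\Psi$. These two graphs
have equally many edges, so no simplex of positive dimension has all its
vertices among them.

(b) Away from $\Omega$ and $\Psi$, this follows from (a) and Sylow's
theorem. A subgroup of order $p$ in $V$ rotates the first copy of $\Theta$,
the second, or both. These three possibilities are its three conjugacy
classes, and in $W$ the first two merge. Their types can be read off from
the fixed subgraphs.
\end{proof}

\section{The singular locus}\label{locus}

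For each type $\tau$, let $X_\tau$ be the $G$-subcomplex of simplices fixed
by some subgroup of order $p$ and type $\tau$. The union of the $X_\tau$ is
the $p$-singular locus of $X$. By Lemma~\ref{ranktwo}, the $X_\tau$ are
disjoint except at the vertices with graph $\Omega$ or $\Psi$. In
particular, $X_A$ meets none of the others.

We replace $X_A$ by a smaller complex. Let $X_A'$ be the complex of pairs
$(\sigma,P)$, where $P\le G_\sigma$ has type $A$. It is the realization of
a disjoint union of subposets of $X$, one for each $P$. The stabilizer of
$(\sigma,P)$ is $N_{G_\sigma}(P)$, and $P$ is a Sylow subgroup of
$G_\sigma$. By the theorems of Sylow and Swan, Lemma~\ref{comparison}
applies to $X_A'\to X_A$.

For a vertex $(\Gamma,P)$ of $X_A'$, let $T_0$ consist of the separating
edges of $\Gamma^P$ and the spokes of the wheel, if there is one. For every
$P$-invariant forest $T$, the union $T\cup T_0$ is a forest, and the
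corresponding set of edges for $\Gamma/T$ is the image of $T_0\setminus T$.
So $(\Gamma,P)\mapsto(\Gamma/T_0,P)$ preserves order. By (Q1), it is an
equivariant homotopy equivalence onto the subcomplex $Z_A$ on which $T_0$
is empty. Put
\[
Z=Z_A\sqcup(X_{B_0}\cup\dots\cup X_{B_{p-1}}\cup X_C).
\]
Since $X$ is contractible and only its singular locus contributes to
\eqref{ss}, we have shown that the natural map is a ring isomorphism
\begin{equation}\label{GZ}
\hat H^*(G)\cong\hat H^*_G(Z).
\end{equation}

\begin{prop}\label{pieces}
We have $Z_A/G\cong Q_p^\omega$ and
$X_{B_i}/G\cong\tilde Q_i\times Q_{p-1-i}$, and $X_C/G$ is an arc with
vertices $\Psi,\Phi,\Omega$, in this order. In particular $\dim Z=n-1$, and
only $X_{B_{p-1}}$ has this dimension. All simplices of $Z$ other than the
vertices with graph $\Omega$ or $\Psi$ have standard stabilizers.
\end{prop}

\begin{proof}
By Lemma~\ref{ranktwo}(b), a cell of $X_{B_i}/G$ is an isomorphism class of
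triples consisting of an $(n,1)$-graph, a group $P$ of type $B_i$, and a
chain of $P$-invariant forests. These forests miss the band. Delete the
band and distinguish its two ends. This leaves an $(i,2)$-graph and a
$(p-1-i,1)$-graph, with a chain of forests in their disjoint union. Neither
graph has a separating edge, since such an edge would separate the original
graph.

Conversely, joining any two such graphs by a band gives an $(n,1)$-graph,
and all choices of $P$ in the symmetric group of the band are conjugate. So
we have a bijection with the cells of
$(X_{i,2}\times X_{p-1-i,1})/(G_{i,2}\times G_{p-1-i,1})$, where the
product is triangulated as a product of posets. It respects faces, and so
gives the stated homeomorphism.

In $Z_A$, the graph $\Gamma$ is the union of a band and of $\Gamma^P$,
which has no separating edge. Deleting the band and distinguishing its ends
gives a $(p-2,3)$-graph, well defined up to exchanging $b_2$ and $b_3$. The
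same argument now identifies $Z_A/G$ with $Q_p^\omega$.

In type $C$, only $\Phi$ has nonempty invariant forests, namely its three
orbits of edges. Collapsing the orbit at the basepoint gives $\Psi$. The
other two orbits are exchanged by $\Aut(\Phi)$, and collapsing either gives
$\Omega$. This describes $X_C/G$. The dimensions follow from
Lemma~\ref{Xks}.

Finally, in each case $P$ lies in a copy of $\Sigma_p$ that preserves all
$P$-invariant forests. This copy permutes the edges of the band or, in type
$C$, the $p$ copies of $\bar\Gamma$. So the stabilizer contains
$N_{\Sigma_p}(P)$. Apart from the stated exceptions, it is then standard by
Lemma~\ref{ranktwo}(a).
\end{proof}

Next we choose a subcomplex of $Z$. Let $\Xi$ be obtained from a based copy
of $\Theta$ by attaching a second copy, by one vertex, to the midpoint of
an edge. Collapsing one half of that edge gives $\Psi$, and collapsing the
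other half gives $\Omega$. So $\Psi,\Xi,\Omega$ is an arc in
$X_{B_{p-1}}/G$, and with $X_C/G$ it forms a circle. Let $Y\subset Z$ be
the preimage of this circle and of the $p-1$ points
\[
R_n\in Z_A/G,\qquad
R_i\vee\Theta\vee R_{p-1-i}\in X_{B_i}/G\quad(1\le i\le p-2).
\]

\begin{prop}\label{relative}
For $k\in\Z$ and $0\le r\le n-1$,
\[
\hat H^{kn+r}_G(Z,Y)\cong\tilde H^r(Q_p^\omega;\F_p)\oplus
\bigoplus_{i=0}^{p-1}\tilde H^r(\tilde Q_i\times Q_{p-1-i};\F_p).
\]
This is zero for $r=0,1$, and is $H^{n-1}(\tilde Q_{p-1};\F_p)$ for
$r=n-1$.
\end{prop}

\begin{proof}
The complex $Y/G$ contains $X_C/G$ and all intersections between the
pieces of $Z/G$. It meets each piece other than $X_C/G$ in a point or an
arc. So $H^*(Z/G,Y/G;\F_p)$ is the sum of the reduced cohomologies of these
pieces. Now apply Lemma~\ref{periodic}, Proposition~\ref{pieces} and
Lemma~\ref{H1}.
\end{proof}

\begin{prop}\label{Y}
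There are ring isomorphisms
\[
\hat H^*_G(Y)\cong\Lambda^{p-1}\times\hat H^*(\varsigma_p)
\cong\hat H^*(\Sigma_p*\dots*\Sigma_p*\varsigma_p).
\]
The first is compatible with restriction to the stabilizers $V$ and $W$ of
$\Omega$ and $\Psi$.
\end{prop}

\begin{proof}
The second isomorphism is \eqref{ss} for the Bass--Serre tree of the free
product, whose edge stabilizers are trivial. In the first, the $p-1$ points
contribute $\Lambda^{p-1}$. It remains to treat the preimage $Y_0$ of the
circle.

Number the edges of each copy of $\Theta$, and the tripods of $\Phi$, from
$1$ to $p$. Identify $\Aut(\Omega)$ with $V$ so that $D_1$ permutes the
copy of $\Theta$ away from the basepoint. Then $D_1$ acts on $\Xi$ and
$D_2$ acts on $\Phi$, and we can choose the collapses
\[
\Psi\leftarrow\Xi\to\Omega,\qquad \Psi\leftarrow\Phi\to\Omega
\]
to be equivariant for $D_1$ and $D_2$ respectively.

Fix a marking of $\Psi$, and let $\iota:W\to G$ be the resulting embedding.
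Carry the marking along the two zigzags. This gives paths
$\gamma_1,\gamma_2$ in $Y_0$, with $\gamma_j$ fixed by $\iota(D_j)$. They
end at two marked copies of $\Omega$, which give embeddings
$\iota_1,\iota_2:V\to G$ with $\iota_j=\iota$ on $D_j$. If $g\in G$ takes
the first marking of $\Omega$ to the second, then conjugation by $g$ takes
$\iota_1$ to $\iota_2$. Hence $\iota$, $\iota_1$ and $g$ satisfy the
defining relations of $\varsigma_p$, and they define a homomorphism
$\varsigma_p\to G$. It is injective on the vertex groups, and so on all
finite subgroups.

The paths $\gamma_j$ extend to an equivariant map from the barycentric
subdivision of the Bass--Serre tree of $\varsigma_p$ to $Y_0$. This map is
bijective on orbits of simplices. On each stabilizer it is an isomorphism
or an injection of standard groups. Lemma~\ref{comparison} gives
$\hat H^*_G(Y_0)\cong\hat H^*(\varsigma_p)$.
\end{proof}

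\section{The cohomology of the graph of groups}\label{gog}

We start with the vertex groups. Recall that $H^*(\Sigma_p;\F_p)$ is the
tensor product of $\F_p[x]$ with an exterior algebra on a class $u$ of
degree $n-1$, whose Bockstein is $x$. Write $y,v$ for the corresponding
classes of the second factor of $V$. By the K\"unneth theorem, $p$ kills
$H^t(V)$ for $t>0$. So $H^t(V)$ is the image of the Bockstein in
$H^t(V;\F_p)$. This image is spanned by the polynomials in $x,y$ of
positive degree and the polynomial multiples of $xv-yu$.

The cohomology of $W$ consists of the invariants under exchange of the
factors, and this exchange negates $xv-yu$. Set
\[
\cP_V=\F_p[x,y],\quad a_V=xv-yu,\qquad
\cP_W=\F_p[x+y,xy],\quad a_W=(x-y)a_V.
\]
For $K=V$ or $W$, we obtain
\begin{equation}\label{vertex}
H^{>0}(K)=\cP_K^{>0}\oplus\cP_K\,a_K,
\end{equation}
and the second summand is a free $\cP_K$-module. Also
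$\hat H^0(K)=\Z/p^2$, and $\hat H^{-t}(K)$ is dual to $\hat H^t(K)$ by Tate
duality \cite[VI.7]{B}. Counting monomials, we find for $k\ge1$ that
\begin{equation}\label{count}
\hat H^t(V)\oplus\hat H^t(W)\cong
\begin{cases}
\bigl((k+1)+([\frac k2]+1)\bigr)\,\Z/p=([\frac{3k}2]+2)\,\Z/p & |t|=kn,\\[2pt]
\bigl((k-1)+[\frac{k-1}2]\bigr)\,\Z/p=[\frac{3(k-1)}2]\,\Z/p & |t|=kn-1.
\end{cases}
\end{equation}
The groups vanish in all other nonzero degrees.

\begin{lemma}\label{negative}
For $k\ge1$ and $j=1,2$, the restrictions from $V$ and $W$ to $D_j$ are
zero in degree $-kn$, with coefficients in either $\Z_{(p)}$ or $\F_p$.
\end{lemma}

\begin{proof}
It suffices to treat $V$. We have $\hat H^{-kn}=H_{kn-1}$, and
corestriction is the map on homology induced by inclusion. It is injective,
because $D_j$ is a retract of $V$. But restriction followed by
corestriction is multiplication by $[V:D_j]=p!$, which kills
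$\hat H^{-kn}(V)$ for either choice of coefficients.
\end{proof}

\begin{prop}\label{sigma}
With $k\ge1$,
\[
\hat H^t(\varsigma_p)\cong
\begin{cases}
\Z/p^2\oplus\Z/p & t=0,\\
[\frac{3k}2]\,\Z/p & t=kn,\\
([\frac{3k}2]+2)\,\Z/p & t=-kn,\\
\Z/p & t=1,\\
([\frac{3(k-1)}2]+2)\,\Z/p & t=-kn+1,\\
[\frac{3(k-1)}2]\,\Z/p & t=kn-1,\\
0 & \text{otherwise.}
\end{cases}
\]
Restriction to $\hat H^t(V)\oplus\hat H^t(W)$ is bijective for
$t\equiv-1$. Its kernel is $\Z/p$ for $t=1$, is $2(\Z/p)$ for $t=-kn+1$,
and is zero otherwise.
\end{prop}

\begin{proof}
The action on the Bass--Serre tree gives a Mayer--Vietoris sequence
\[
\cdots\to\hat H^t(\varsigma_p)\to\hat H^t(V)\oplus\hat H^t(W)
\xrightarrow{\ \rho\ }\hat H^t(D_1)\oplus\hat H^t(D_2)
\xrightarrow{\ \partial\ }\hat H^{t+1}(\varsigma_p)\to\cdots.
\]
The target of $\rho$ is $2(\Z/p)$ if $t\equiv0$, and is zero otherwise.
There are three cases.
\begin{itemize}
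\item If $t=kn$, then $\rho$ is onto, since $x^k,y^k\in H^t(V)$ map to
$(x^k,x^k)$ and $(0,x^k)$.
\item If $t=0$, then $\rho(a,b)=(a-b,a-b)\bmod p$ for $a,b\in\Z/p^2$. The
kernel is $\Z/p^2\oplus\Z/p$ and the cokernel is $\Z/p$.
\item If $t=-kn$, then $\rho=0$ by Lemma~\ref{negative}.
\end{itemize}
With \eqref{count}, this proves everything once we know that $p$ kills
$\hat H^{-kn+1}(\varsigma_p)$. For $h$ in this group, $ph$ restricts to
zero on $V$ and $W$, so $ph=\partial e$ for some $e$. Reduce the
coefficients modulo $p$. Then $ph$ becomes zero, and $\partial$ is still
injective by Lemma~\ref{negative}. So $e$ reduces to zero. Reduction is
injective on $\Lambda$, and therefore $e=0$.
\end{proof}

\section{Cohomology of $\Aut(F_n)$: proof of Theorem \ref{main}}\label{proof}

Put
\[
\cH=\hat H^*(G)=\hat H^*_G(Z),\qquad \cR=\hat H^*_G(Y),\qquad
\cI=\hat H^*_G(Z,Y).
\]
For any graded group, a subscript $r$ will denote the sum of its terms in
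degrees $t\equiv r$. By Propositions \ref{relative}, \ref{Y} and
\ref{sigma},
\[
\cI_0=\cI_1=0,\qquad \cR=\cR_{-1}\oplus\cR_0\oplus\cR_1,
\]
and $\cR_1$ vanishes above degree $1$. We show that $\cH\to\cR$ is onto and
has a multiplicative section.

\medskip\noindent
{\bf Step 1: a periodicity class.} Let $z\in\cH^n$ be the image of the
Chern class $-c_{p-1}$ of the representation of $G$ on
$H_1(F_n;\mathbb C)$. Let $P$ be a subgroup of order $p$ in a simplex
stabilizer. By Proposition~\ref{types}, $P$ acts nontrivially on
$H_1(F_n;\mathbb Q)$. This space has dimension $2(p-1)$, so it is the sum
of a trivial representation and $m$ copies of the reduced regular
representation, where $m$ is $1$ or $2$. The total Chern class of each copy
is $\prod_{j=1}^{p-1}(1+jc)=1-x$. So $z|_P=mx\ne0$. By
Lemma~\ref{periodic}, $z$ acts bijectively on $\cI$.

Call a class \emph{$z$-torsion} if a power of $z$ kills it. Then $\cI$ has
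no nonzero $z$-torsion, while all of $\cR_1$ is $z$-torsion.

\medskip\noindent
{\bf Step 2: the long exact sequence breaks up.} The connecting map
$\cR_r\to\cI_{r+1}$ is zero for $r=-1$ and $r=0$, since its target is zero.
It is zero for $r=1$, since it commutes with $z$. Hence
\begin{equation}\label{ses}
0\to\cI\to\cH\to\cR\to0
\end{equation}
is exact, with $\cH_0\cong\cR_0$ and $\cH_1\cong\cR_1$. As $n\ge4$, we also
have $\cH_2=\cI_2$. A product of two elements of $\cH_1$ is therefore a
$z$-torsion element of $\cI$, so
\begin{equation}\label{squarezero}
\cH_1\cdot\cH_1=0.
\end{equation}

\medskip\noindent
{\bf Step 3: lifting $\cR_{-1}$.} We have
$\cR_{-1}=\hat H^*(V)_{-1}\oplus\hat H^*(W)_{-1}$, and we lift each summand
to classes supported near the corresponding vertex.

Let $w$ be a vertex with graph $\Omega$ or $\Psi$, and let $K$ be its
stabilizer. Let $\St$ and $L$ be its star and link in $Z$. Let
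$Z_w\subset Z$ consist of the simplices with no vertex in the orbit $Gw$.
No simplex has two vertices in this orbit, so excision and Shapiro's lemma
give a multiplicative isomorphism
\[
\cN:=\hat H^*_G(Z,Z_w)\cong\hat H^*_K(\St,L).
\]
Thus $\cN$ is a module over $\hat H^*(K)$, and $\cH$ acts on it through
restriction to $K$.

The link has dimension at most $n-2$. The stabilizer in $K$ of a simplex of
$L$ is the stabilizer in $G$ of its join with $w$, so it is standard. By
Lemma~\ref{periodic}, $\hat H^*_K(L)_{-1}=0$ and $z$ acts bijectively on
$\hat H^*_K(L)$. By \eqref{vertex} and duality, $\hat H^*(K)_{-2}=0$ and
$\hat H^*(K)_{-1}=\cP_Ka_K$. The sequence of the pair $(\St,L)$ therefore
gives an exact sequence
\[
0\to\hat H^*_K(L)_{-2}\to\cN_{-1}\to\cP_Ka_K\to0.
\]
As $z|_K$ is a nonzero polynomial, neither end has $z$-torsion. So neither
does $\cN_{-1}$.

The ring $\cP_K$ is the quotient of $\hat H^*(K)_0$ by the span of $p$ and
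the classes of negative degree. All of these are $z$-torsion. Indeed,
$pz|_K=0$. If $h\in\hat H^{-kn}(K)$, then $hz^k\in\Z/p^2$ restricts to zero
on $D_1$ by Lemma~\ref{negative}, so it is a multiple of $p$. It follows
that $\hat H^*(K)_0$ acts on $\cN_{-1}$ through $\cP_K$.

Choose a homogeneous lift $\tilde a_K\in\cN_{-1}$ of $a_K$. The cyclic
module $\cP_K\tilde a_K$ maps onto the free module $\cP_Ka_K$, and hence
isomorphically. Let $\cS_K$ be the image of $\cP_K\tilde a_K$ in $\cH$. It
has the following properties.
\begin{itemize}
\item It is an $\cH_0$-submodule, since $\cH_0$ acts through
$\hat H^*(K)_0$.
\item It restricts isomorphically to $\hat H^*(K)_{-1}$. It restricts to
zero at the other of the two vertices $\Omega,\Psi$, which lies in $Z_w$.
\item $\cS_K\cdot\cS_K=0$, because $\tilde a_K$ has odd degree and $2$ is
invertible.
\end{itemize}
Moreover $\cS_V\cdot\cS_W=0$, because $\cS_W$ restricts to zero on $V$ and
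so acts as zero on $\cP_V\tilde a_V$. Thus $\cS_{-1}=\cS_V\oplus\cS_W$ is
an $\cH_0$-submodule of square zero that maps isomorphically to $\cR_{-1}$.

\medskip\noindent
{\bf Step 4: conclusion.} Let
\[
\cS=\cS_{-1}\oplus\cH_0\oplus\cH_1.
\]
This is a subring, by Step 3, by \eqref{squarezero}, and because
$\cS_{-1}\cH_1\subset\cH_0$. It maps isomorphically to $\cR$. By
\eqref{ses}, $\cH=\cS\oplus\cI$ with $\cI$ an ideal.

Proposition~\ref{relative} identifies $\cI$ with the terms of the table
that come from quotient spaces. Proposition~\ref{Y} gives
$\cS\cong\Lambda^{p-1}\times\hat H^*(\varsigma_p)$. So the other terms are
those of Proposition~\ref{sigma}, with $p-1$ copies of $\Z/p$ added in each
degree divisible by $n$. This proves (i), and Proposition~\ref{Y} also
gives (ii).

The $p-1$ factors $\Lambda$ are the restrictions to the stabilizers of
$R_n$ and of the graphs $R_i\vee\Theta\vee R_{p-1-i}$. For $R_n$, this uses
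Swan's theorem to pass from $N_{\Aut(R_n)}(P)$ to $\Aut(R_n)$. The kernel
in (iii) is therefore the kernel of restriction from $\varsigma_p$ to $V$
and $W$, which is given by Proposition~\ref{sigma}. \qed

\appendix

\section{Comparison with the original statement}\label{compare}

We refer to the arXiv version of \cite{J}. Nothing in this appendix is used
in the proof of Theorem~\ref{main}.

\medskip\noindent
{\bf The negative degrees.} In \cite[\S8]{J}, the rows $kn$ and $-kn$ of
the spectral sequence are computed together. The two rows for the vertex
groups are abstractly isomorphic, but the restriction maps on them differ.
The map $\rho$ of Proposition~\ref{sigma} is onto in degree $kn$ and zero
in degree $-kn$. This accounts for two additional classes in degree $-kn$
and two in degree $-kn+1$. For example,
\[
\hat H^{-4}(\Aut(F_4);\Z_{(3)})\cong5(\Z/3),\qquad
\hat H^{-3}(\Aut(F_4);\Z_{(3)})\cong2(\Z/3),
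\]
whereas \cite{J} gives $3(\Z/3)$ and $0$.

The classes in the kernel in Theorem~\ref{main}(iii) vanish on every finite
subgroup. Such a subgroup fixes a vertex of $X$, by the realization theorem
\cite{C}. These classes have odd degree, and by Lemma~\ref{ranktwo}(a) only
the stabilizers of $\Omega$ and $\Psi$ have Tate cohomology in odd degrees.

\medskip\noindent
{\bf The quotient spaces.} In \cite{J}, the contractible complexes covering
$\tilde Q_i$ and $Q_p^\omega$ are built from fixed point sets in auter
spaces. The groups acting on them are the ones used here, and the
cohomology of the quotient does not depend on the complex chosen. To see
this, let $U_1$ and $U_2$ be contractible $\pi$-complexes. The fibre of
$(U_1\times U_2)/\pi\to U_1/\pi$ over the interior of a cell $\sigma$ is
$U_2/\pi_\sigma$. The quotient of a finite-dimensional acyclic complex by a
finite group is acyclic \cite[Chapter III]{Bre}. Filtering by the skeleta
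of $U_1/\pi$ shows that the projection is an isomorphism on cohomology, and
the same holds for the projection to $U_2/\pi$.

\medskip\noindent
{\bf The graph of groups.} In the derivation at the end of \cite[\S8]{J},
the diagonal edge arises from $N_{\Sigma_p}(\Z/p)$. Replacing $D_2$ by this
subgroup does not change the ring $\hat H^*(\varsigma_p)$, by
Lemma~\ref{comparison}.

\begin{thebibliography}{99}

\bibitem{BF} M. Bestvina and M. Feighn, \emph{The topology at infinity of
$\Out(F_n)$}, Invent. Math. 140 (2000), 651--692.

\bibitem{Br} T. Brady, \emph{The integral cohomology of $\Out_+(F_3)$},
J. Pure Appl. Algebra 87 (1993), 123--167.

\bibitem{Bre} G. E. Bredon, \emph{Introduction to Compact Transformation
Groups}, Academic Press, 1972.

\bibitem{B} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in
Mathematics 87, Springer, 1982.

\bibitem{Ch} Y. Q. Chen, \emph{Farrell cohomology of automorphism groups of
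free groups of finite rank}, Ph.D. dissertation, Ohio State University,
1998.

\bibitem{C} M. Culler, \emph{Finite groups of outer automorphisms of a free
group}, Contemp. Math. 33 (1984), 197--207.

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and
automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{DS} J. L. Dyer and G. P. Scott, \emph{Periodic automorphisms of
free groups}, Comm. Algebra 3 (1975), 195--201.

\bibitem{GH} H. Glover and H.-W. Henn, \emph{On the mod-$p$ cohomology of
$\Out(F_{2(p-1)})$}, arXiv:0811.0236.

\bibitem{GM} H. H. Glover and G. Mislin, \emph{On the $p$-primary
cohomology of $\Out(F_n)$ in the $p$-rank one case}, J. Pure Appl. Algebra
153 (2000), 45--63.

\bibitem{H} A. Hatcher, \emph{Homological stability for automorphism groups
of free groups}, Comment. Math. Helv. 70 (1995), 39--62.

\bibitem{HV} A. Hatcher and K. Vogtmann, \emph{Cerf theory for graphs},
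J. London Math. Soc. (2) 58 (1998), 633--655.

\bibitem{J} C. A. Jensen, \emph{Cohomology of $\Aut(F_n)$ in the $p$-rank
two case}, J. Pure Appl. Algebra 158 (2001), 41--81; arXiv:math/0112191.

\bibitem{KV} S. Krsti\'c and K. Vogtmann, \emph{Equivariant outer space and
automorphisms of free-by-finite groups}, Comment. Math. Helv. 68 (1993),
216--262.

\bibitem{Q} D. Quillen, \emph{Homotopy properties of the poset of
nontrivial $p$-subgroups of a group}, Adv. Math. 28 (1978), 101--128.

\bibitem{SV} J. Smillie and K. Vogtmann, \emph{A generating function for
the Euler characteristic of $\Out(F_n)$}, J. Pure Appl. Algebra 44 (1987),
329--348.

\end{thebibliography}
\end{document}
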